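\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title[A Tverberg type theorem for gammoids]{An optimal Tverberg type theorem for \\ gammoids and $p$-split complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We prove (Theorem~\ref{thm:main}) a sharp Borsuk--Ulam theorem for the $p$-fold deleted join of a linear matroid in characteristic $p$, assuming that the product of its vectors is non-zero modulo $p$-th powers. This leads to a Tverberg--Van Kampen--Flores theorem (Theorem~\ref{thm:vkf}) which, for a prime number of faces, contains both the optimal colored Tverberg theorem of Blagojevi\'c, Matschke and Ziegler and the theorem of Joji\'c, Panina and \v{Z}ivaljevi\'c on collectively unavoidable complexes. For gammoids, and in particular for nested color classes, we obtain a necessary and sufficient condition (Theorem~\ref{thm:gammoid}): the optimal Tverberg theorem holds exactly when the ground set is a union of $p-1$ independent sets. The proof replaces chessboard complexes by cycles whose coefficients are determinants.
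\end{abstract}

\maketitle

\section{Introduction}

The topological Tverberg conjecture is false when the number of faces is not a prime power \cite{bfz-1}. For the remaining values a basic question is how much can be prescribed about the intersecting faces. Two answers stand out. The optimal colored Tverberg theorem \cite{bmz} makes all faces rainbow and needs no additional vertices. The theorems of Van Kampen--Flores type, culminating in \cite{jvz,jpz}, use one additional dimension and place the faces in prescribed collectively unavoidable complexes.

\medskip
Rainbow sets are the independent sets of a partition matroid, and B\'ar\'any, Kalai and Meshulam \cite{bkm} opened the study of arbitrary matroids. They proved that a continuous map to $\R^d$, defined on a matroid of rank $d+1$ with $b$ disjoint bases, sends at least $\sqrt b/4$ disjoint faces to sets with a common point. This estimate was improved in \cite{bhz}, where a connectivity conjecture from \cite{bkm} was also disproved. As far as we know, the optimal value $b$ has been available in all dimensions only for matroids that can be handled by a coloring and \cite{bmz}.

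\medskip
Here we show that the optimal theorem follows from an algebraic property of the matroid. Represent its elements by linear forms $a_1,\dots,a_m$ in variables $t_1,\dots,t_R$ over a field of characteristic $p$. We call the matroid \emph{$p$-split} if this can be done so that
\[
a_1a_2\cdots a_m\notin (t_1^p,\dots,t_R^p).
\]
For a coloring the product is a monomial, and the condition says that each color is used at most $p-1$ times, which is the hypothesis of \cite{bmz}. We prove that $p$-split matroids satisfy the optimal Tverberg theorem (Theorem~\ref{thm:tverberg}), and that the constraints of \cite{jpz} can be imposed at the same time (Theorem~\ref{thm:vkf}).

For gammoids, a class containing all transversal and laminar matroids, the condition turns out to be equivalent to the evident covering condition (Theorem~\ref{thm:gammoid}). As a consequence, for gammoids the bound $\sqrt b/4$ becomes $b$ if $b+1$ is a prime, and $(1-o(1))b$ in general, uniformly in $d$. The result is new already for thirteen points in the plane (Section~\ref{sec:comparison}).

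\medskip
We do not settle the problem for all matroids, and outside the class of gammoids we do not know whether our condition is necessary. The number of faces is a prime throughout. This cannot be relaxed to prime powers, as Sober\'on's recent example with four faces in $\R^3$ shows \cite{sob}. So for non-prime prime powers the theorem of \cite{jpz} is not superseded.

\medskip
The paper is organized as follows. Section~\ref{sec:index} contains the topological result, Theorem~\ref{thm:main}. Its proof follows the degree method of \cite{bmz,vz}, with a new supply of cycles. The Tverberg type theorems are derived in Section~\ref{sec:tverberg}, using the constraint method \cite{bfz}. Section~\ref{sec:criteria} gives criteria for a matroid to be $p$-split. The Appendix recalls a standard fact about degrees of equivariant maps.

\section{Equivariant maps of the deleted join}\label{sec:index}

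\subsection{Preliminary definitions}

We fix a prime $p$ and identify the group $\Z_p$ with the additive group of $\F_p$. Let $W=\R^{\Z_p}/\R(1,\dots,1)$, and let $w_j\in W$ be the class of the $j$-th basis vector. The group acts by $w_j\mapsto w_{j+1}$.

For a simplicial complex $M\subseteq 2^{[m]}$, the faces of the \emph{deleted join} $M^{*p}_\Delta$ are the tuples $A=(A_j)_{j\in\Z_p}$ of pairwise disjoint faces of $M$, not all empty. We call the indices $j$ \emph{labels} and the sets $A_j$ \emph{parts}. The group $\Z_p$ acts freely by shifting the labels. For the full simplex we get the join $X_m=(\Z_p)^{*m}$. Its facets are the vectors $x\in\F_p^m$, with parts $\{l: x_l=j\}$.

For a finite-dimensional vector space $U$ over a field $F$ of characteristic $p$, put
\[
T(U)=\Sym(U)/(u^p: u\in U).
\]
If $t_1,\dots,t_R$ is a basis of $U$, then $T(U)=F[t_1,\dots,t_R]/(t_1^p,\dots,t_R^p)$. For a subspace $U'$ we have $T(U/U')=T(U)/(U')$.

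\begin{dfn}\label{dfn:split}
A complex $M\subseteq 2^{[m]}$ is \emph{$p$-split} if there are vectors $a_1,\dots,a_m$ in such a space $U$ with the following properties:
\begin{enumerate}
\item $a_1a_2\cdots a_m\neq 0$ in $T(U)$;
\item if the vectors $a_l$, $l\in\sigma$, are linearly independent, then $\sigma\in M$.
\end{enumerate}
A matroid is identified with its complex of independent sets.
\end{dfn}

The name comes from Fedder's criterion \cite{fedder}, in which (1) characterizes the Frobenius splitting of the hypersurface $a_1\cdots a_m=0$. Products of this kind also appear in the work of Alon, Linial and Meshulam on additive bases \cite{alm}.

Induced subcomplexes of a $p$-split complex are $p$-split. So is the cone over a $p$-split complex, since the apex can be represented by a new variable.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $k\geq1$, and let $M\subseteq 2^{[m]}$ be a $p$-split complex with $m\geq (p-1)k+1$. Then every $\Z_p$-equivariant map $M^{*p}_\Delta\to W^k$ has a zero.
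\end{thm}

The bound on $m$ is sharp for every $M$, as the map \eqref{eq:psi} below shows. In Section~\ref{sec:cycles} we give a criterion for an invariant cycle in $X_N$ to have non-zero degree. In Section~\ref{sec:construction} we construct a cycle supported in $M^{*p}_\Delta$, and in Section~\ref{sec:residue} we compute its degree. The proof is completed in Section~\ref{sec:end}.

\subsection{Invariant cycles}\label{sec:cycles}

In this and the next two subsections $k\geq2$, $N=(p-1)k$, and $F$ is a field of characteristic $p$. We index $[N]$ by pairs $(c,i)$, with $1\leq c\leq k$ and $1\leq i\leq p-1$, in lexicographic order.

Orient each facet of $X_N$ by the order of $[N]$. A top-dimensional chain with coefficients in $F$ is then a function $z:\F_p^N\to F$. It is an \emph{invariant cycle} if and only if
\begin{equation}\label{eq:cycle}
\sum_{x_l\in\F_p}z(x)=0\quad\text{for each } l,\qquad\text{and}\qquad z(x_1+1,\dots,x_N+1)=z(x).
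\end{equation}
In the first condition all coordinates other than $x_l$ are fixed. Let $Y(z)\subseteq X_N$ be the invariant subcomplex generated by the facets $x$ with $z(x)\neq0$.

For permutations $\sigma_1,\dots,\sigma_k$ of $\{1,\dots,p-1\}$, let $x^\sigma$ be the facet with $x^\sigma_{(c,i)}=\sigma_c(i)$. Define the \emph{residue} of $z$ by
\[
\Res(z)=\sum_{\sigma_1,\dots,\sigma_k}\sgn(\sigma_1)\cdots\sgn(\sigma_k)\,z(x^\sigma).
\]

\begin{prop}\label{prop:ray}
If $z$ is an invariant cycle with $\Res(z)\neq0$, then the image of every equivariant map $\Phi:Y(z)\to W^k$ meets every closed ray issuing from the origin.
\end{prop}

\begin{proof}
Consider the equivariant map
\begin{equation}\label{eq:psi}
\psi:X_N\longrightarrow W^k=W\otimes\R^k
\end{equation}
which is affine on faces and sends the vertex $(c,i)$ with label $j$ to $w_j\otimes e_c$. Each block $\{c\}\times[p-1]$ uses at most $p-1$ labels. Hence $\psi$ is a simplicial map to the join of $k$ copies of the boundary of the simplex $\mathrm{conv}\{w_j\}$. This join avoids the origin and projects radially onto the sphere $S(W^k)\cong S^{N-1}$.

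Take its facet spanned by all $w_j\otimes e_c$ with $j\neq0$. The facets of $X_N$ mapped onto it are the $x^\sigma$, with orientation signs $\prod_c\sgn(\sigma_c)$. Therefore $\psi_*z$ is $\Res(z)$ times a generator of $H_{N-1}(S^{N-1};F)$.

If $\Phi$ has a zero, we are done. Otherwise $\Phi/\|\Phi\|$ also sends $z$ to this non-zero class, by Lemma~\ref{lem:degree}, and so it is surjective.
\end{proof}

\subsection{Construction of a cycle}\label{sec:construction}

We first reduce the dimension of $U$ to $k$.

\begin{lemma}\label{lem:project}
Let $g\in T(U)$ be non-zero and homogeneous of degree $(p-1)k$. Then $U$ has a quotient $\bar U$ of dimension $k$ such that the image of $g$ in $T(\bar U)$ is non-zero.
\end{lemma}

\begin{proof}
Let $R=\dim U$. The top degree of $T(U)$ is $(p-1)R$, so $R\geq k$. By induction it suffices, when $R>k$, to find $u\neq0$ in $U$ with $g\notin uT(U)$.

Suppose that there is no such $u$. Then $u^{p-1}g=0$ for all $u\in U$. Since $(p-1)!$ is invertible, the powers $u^{p-1}$ span all forms of degree $p-1$. So $g$ is annihilated by every monomial of degree $p-1$.

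Let $t^\alpha$ be a monomial occurring in $g$, with all $\alpha_i\leq p-1$. As $|\alpha|\leq(p-1)(R-1)$, there is a monomial $t^\beta$ of degree $p-1$ with $\alpha_i+\beta_i\leq p-1$ for all $i$. Then $t^{\alpha+\beta}$ occurs in $t^\beta g$, a contradiction.
\end{proof}

For $j\in\F_p$ put
\[
v(j)=(1,j,j^2,\dots,j^{p-2})\in F^{p-1}.
\]
Given $a_1,\dots,a_N\in F^k$, define
\begin{equation}\label{eq:det}
z_a(x)=\det\bigl(a_1\otimes v(x_1),\ \dots,\ a_N\otimes v(x_N)\bigr).
\end{equation}
The vectors in \eqref{eq:det} are characteristic $p$ analogues of Sarkaria's tensors \cite{sar}. In \cite{sar} the tensors are formed from the points to be partitioned. Here they are formed from the constraint.

\begin{lemma}\label{lem:cycle}
The function $z_a$ is an invariant cycle. If $z_a(x)\neq0$, then for each label $j$ the vectors $a_l$ with $x_l=j$ are linearly independent.
\end{lemma}

\begin{proof}
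We have $\sum_{j\in\F_p}v(j)=0$, and the determinant is linear in each $v(x_l)$. This gives the first condition in \eqref{eq:cycle}. By the binomial theorem, $v(j+1)=Bv(j)$ for a unitriangular matrix $B$ independent of $j$. Since $\det(\mathrm{id}\otimes B)=1$, the second condition follows. Finally, a linear dependence among the $a_l$ with $x_l=j$ is also a dependence among the corresponding vectors $a_l\otimes v(j)$.
\end{proof}

\subsection{The residue of the cycle}\label{sec:residue}

Let $t_1,\dots,t_k$ be the standard basis of $F^k$. The degree $N$ part of $T(F^k)$ is spanned by $\omega=(t_1\cdots t_k)^{p-1}$. Define $P(a)\in F$ by
\[
a_1a_2\cdots a_N=P(a)\,\omega .
\]

\begin{lemma}\label{lem:residue}
We have $\Res(z_a)=(-D)^kP(a)$, where $D$ is the non-zero Vandermonde determinant $\det(v(1),\dots,v(p-1))$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $e_1,\dots,e_{p-1}$ be the standard basis of $F^{p-1}$. Then
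\[
\sum_\sigma\sgn(\sigma)\,v(\sigma(1))\otimes\dots\otimes v(\sigma(p-1))
=D\sum_\rho\sgn(\rho)\,e_{\rho(1)}\otimes\dots\otimes e_{\rho(p-1)}.
\]
Applying this in each of the $k$ blocks gives
\[
\Res(z_a)=D^k\sum_{\rho_1,\dots,\rho_k}\Bigl(\prod_c\sgn(\rho_c)\Bigr)\det\bigl(a_{(c,i)}\otimes e_{\rho_c(i)}\bigr)_{(c,i)} .
\]
Reorder the vectors of block $c$ according to the value of $\rho_c(i)$. This cancels the factor $\sgn(\rho_c)$. After one and the same permutation of rows and columns, the resulting matrix is block diagonal, with one $k\times k$ block for each $e_j$. Replacing each $\rho_c$ by its inverse, we get $\Res(z_a)=D^kQ(a)$, where
\[
Q(a)=\sum_{\rho_1,\dots,\rho_k}\ \prod_{j=1}^{p-1}\det\bigl(a_{(1,\rho_1(j))},\dots,a_{(k,\rho_k(j))}\bigr).
\]

\textbf{Step 2.} Over any field of characteristic $p$, vectors $b_1,\dots,b_k$ satisfy
\begin{equation}\label{eq:glynn}
b_1^{p-1}\cdots b_k^{p-1}=\det(b_1,\dots,b_k)^{p-1}\,\omega .
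\end{equation}
This is a form of Glynn's identity \cite{glynn}. To verify it, note that both sides are unchanged when a multiple of $b_j$ is added to $b_i$, because $b_j^p=0$. They also behave in the same way under scaling and under permutations. Gaussian elimination reduces \eqref{eq:glynn} to the cases $b_1=0$ and $(b_1,\dots,b_k)=(t_1,\dots,t_k)$, which are clear.

\textbf{Step 3.} Substitute $b_c=\sum_i s_{c,i}\,a_{(c,i)}$ in \eqref{eq:glynn}, where the $s_{c,i}$ are indeterminates, and compare the coefficients of $\prod_{c,i}s_{c,i}$. On the left we get $((p-1)!)^kP(a)\,\omega$, and on the right $Q(a)\,\omega$. By Wilson's theorem $Q(a)=(-1)^kP(a)$.
\end{proof}

\begin{cor}\label{cor:cycle}
If $M\subseteq2^{[N]}$ is $p$-split, then there is an invariant cycle $z$ with $\Res(z)\neq0$ and $Y(z)\subseteq M^{*p}_\Delta$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:project} to the product of the vectors from Definition~\ref{dfn:split}. Their images $a_l$ in $\bar U\cong F^k$ satisfy $P(a)\neq0$. Vectors with independent images are independent. So $z=z_a$ has both properties, by Lemmas~\ref{lem:cycle} and~\ref{lem:residue}.
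\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Passing to an induced subcomplex, we may assume that $m=(p-1)k+1$. Let $M'$ be obtained from $M$ by taking a cone $p-2$ times. It is a $p$-split complex on $(p-1)(k+1)$ vertices, and
\[
(M')^{*p}_\Delta=M^{*p}_\Delta * X_{p-2}.
\]

Suppose that an equivariant map $\Phi:M^{*p}_\Delta\to W^k$ has no zero. Let $\chi:X_{p-2}\to W$ be affine on faces and send each vertex with label $j$ to $w_j$. Every value of $\chi$ is a convex combination of at most $p-2$ of the vectors $w_j$. It is therefore not a non-negative multiple of $-w_0=\sum_{j\neq0}w_j$.

Consequently the join of $\Phi$ and $\chi$, an equivariant map $(M')^{*p}_\Delta\to W^k\oplus W$, misses the closed ray spanned by $(0,-w_0)$. This contradicts Corollary~\ref{cor:cycle} and Proposition~\ref{prop:ray}, applied with $k+1$ in place of $k$. \qed

\section{A general Tverberg--Van Kampen--Flores theorem}\label{sec:tverberg}

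A \emph{Tverberg $p$-tuple} for a continuous map $f:M\to\R^d$ consists of pairwise disjoint faces $\sigma_1,\dots,\sigma_p$ of $M$ with $f(\sigma_1)\cap\dots\cap f(\sigma_p)\neq\emptyset$.

The optimal colored Tverberg theorem \cite{bmz} provides such a tuple when $M$ is the complex of rainbow sets on $(p-1)(d+1)+1$ vertices and all color classes have at most $p-1$ elements. This complex is $p$-split: represent each vertex of color $c$ by the variable $t_c$. The next result therefore contains that theorem.

\begin{thm}\label{thm:tverberg}
Let $d\geq1$, let $M\subseteq2^{[m]}$ be $p$-split, and let $f:M\to\R^d$ be continuous.
\begin{enumerate}
\item If $m\geq(p-1)(d+1)+1$, then $f$ has a Tverberg $p$-tuple.
\item If $m=(p-1)(d+1)$, then $[m]$ can be partitioned into $p-1$ faces of $M$ whose images have a common point.
\end{enumerate}
\end{thm}

\begin{proof}
Write the points of $M^{*p}_\Delta$ as $\sum_j\lambda_jy_j$, where $y_j$ lies in the part with label $j$. The usual test map is
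\begin{equation}\label{eq:test}
\Phi_f\Bigl(\sum_j\lambda_jy_j\Bigr)=\sum_jw_j\otimes\lambda_j\bigl(1,f(y_j)\bigr)\in W^{d+1}.
\end{equation}
At a zero of $\Phi_f$ all $\lambda_j$ equal $1/p$ and all $f(y_j)$ coincide. Thus (1) follows from Theorem~\ref{thm:main}.

For (2), take $z$ from Corollary~\ref{cor:cycle}, with $k=d+1$. By Proposition~\ref{prop:ray}, some facet $x$ with $z(x)\neq0$ contains a point where $\Phi_f=-t\,w_0\otimes(1,0)$ for some $t\geq0$. At this point
\[
\lambda_j\bigl(1,f(y_j)\bigr)=\lambda_0\bigl(1,f(y_0)\bigr)+t\,(1,0)\qquad\text{for all } j\neq0 .
\]
Hence the weights $\lambda_j$, $j\neq0$, are equal and positive, and the points $f(y_j)$, $j\neq0$, coincide.

If $x_l=0$ for some $l$, the first condition in \eqref{eq:cycle} allows us to change $x_l$ to a non-zero label while keeping $z(x)\neq0$. This only enlarges a part with a non-zero label. Repeating the step empties the part with label $0$ and yields the required partition.
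\end{proof}

We now bring in the complexes of \cite{jpz}. Subcomplexes $K_1,\dots,K_p$ of $2^{[m]}$ are \emph{collectively unavoidable} if there are no pairwise disjoint sets $A_1,\dots,A_p\subseteq[m]$ with $A_i\notin K_i$ for all $i$. They are \emph{balanced} if, for some $s\geq0$, each $K_i$ contains all sets of size at most $s$ and no set of size $s+2$.

\begin{thm}\label{thm:vkf}
Let $m\geq(p-1)(d+2)+1$. Suppose that $K_1,\dots,K_p\subseteq2^{[m]}$ are balanced and collectively unavoidable, and that $M\subseteq2^{[m]}$ is $p$-split. Then every continuous map $f:M\to\R^d$ has a Tverberg $p$-tuple with
\[
\sigma_1\in K_1\cap M,\quad \sigma_2\in K_2\cap M,\quad\dots,\quad\sigma_p\in K_p\cap M .
\]
\end{thm}

The full simplex is $p$-split, with $a_l=t_l$. For this choice of $M$ we recover the prime case of \cite[Theorem~3.2]{jpz}, with the same number of vertices. A different colored theorem for unavoidable complexes is given in \cite{bludov}.

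The proof in \cite{jpz} rests on the connectivity of the \emph{symmetrized deleted join} $S\subseteq X_m$. Its faces are those $A$ for which some bijection $\pi:\Z_p\to[p]$ satisfies $A_j\in K_{\pi(j)}$ for all $j$. Connectivity alone does not tell us how $S$ meets $M^{*p}_\Delta$. We show instead that $S$ is the zero set of a single constraint. A related use of Hall's theorem, in fair division, appears in \cite{dlt}.

\begin{prop}\label{prop:constraint}
If $K_1,\dots,K_p$ are balanced and collectively unavoidable, then there is an equivariant map $\varphi:X_m\to W$ with $\varphi^{-1}(0)=S$.
\end{prop}

\begin{proof}
\textbf{Step 1: types.} We assign a \emph{type} $\tau(A)$ to every face $A\notin S$.

Call $A$ \emph{overfull} if the set $C(A)=\{j:|A_j|\geq s+2\}$ is non-empty. In that case put $\tau(A)=C(A)$. By unavoidability, $C(A)\neq\Z_p$.

If $A$ is not overfull, let $B(A)=\{j:|A_j|=s+1\}$. Call a subset of $B(A)$ independent if its labels $j$ can be assigned distinct indices $i$ with $A_j\in K_i$. This defines a transversal matroid on $B(A)$. Parts of size at most $s$ lie in every $K_i$, and $A\notin S$, so the set $B(A)$ is dependent. Let $\eta(A)\geq1$ be its nullity, that is, its size minus its rank. Let $Z(A)\neq\emptyset$ be the union of all circuits. Put
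\[
\tau(A)=\bigl(Z(A),\,(A_j)_{j\in Z(A)}\bigr).
\]

Since $p$ is prime, $\Z_p$ acts freely on types of both kinds. Let $u_0(\tau)\in W$ be the sum of the vectors $w_j$ over $j\in C(A)$, respectively over $j\in Z(A)$.

\medskip
\textbf{Step 2: chains.} Consider a chain of faces outside $S$, with largest member $L$. We claim that at least one of the following holds:
\begin{enumerate}
\item[(a)] the convex hull of the vectors $u_0(\tau)$ along the chain avoids $0$;
\item[(b)] at most $p-1$ types occur in the chain.
\end{enumerate}

Suppose that $|L_j|\leq s$ for some $j$. Then $j$ belongs to none of the non-empty sets $C(A)$, $Z(A)$ of the chain. No convex combination of their indicator vectors is constant, so (a) holds.

Now suppose that $|L_j|\geq s+1$ for all $j$. The sets $C(A)$ along the chain are nested, non-empty and proper. If every member of the chain is overfull, this gives (b). In any case the number of overfull types is at most
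\begin{equation}\label{eq:overfull}
|C(L)|\leq m-p(s+1).
\end{equation}

Let $A\subseteq A'$ be two members that are not overfull. The matroid on $B(A)$ is a restriction of the matroid on $B(A')$. If $Z(A)=Z(A')$, the two types agree. Otherwise some circuit of $B(A')$ is not contained in $B(A)$, and so $\eta(A)<\eta(A')$. It follows that there are at most $\eta=\eta(A^*)$ types of this kind, where $A^*$ is the largest member that is not overfull.

By the deficiency form of Hall's theorem there is a set $J\subseteq B(A^*)$ such that exactly $|J|-\eta$ of the complexes $K_i$ contain some $A^*_j$ with $j\in J$. Then $|J|\geq\eta$, and at least $\eta$ complexes contain none of these sets. So $\eta$ disjoint sets of size $s+1$ serve as non-faces for $\eta$ different complexes. By unavoidability, the remaining vertices cannot accommodate $p-\eta$ disjoint sets of size $s+2$. Thus
\[
m-p(s+1)\leq p-\eta-1 .
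\]
Together with \eqref{eq:overfull}, this gives (b).

\medskip
\textbf{Step 3: perturbation.} Move $u_0(\tau)$ slightly and generically for one type $\tau$ in each orbit, and extend equivariantly. Call the resulting vectors $u(\tau)$. Property (a) survives a small perturbation.

Distinct types in one chain lie in distinct orbits, because their sets $C(A)$, respectively $Z(A)$, have different sizes. As $\dim W=p-1$, the vectors $u(\tau)$ of a chain satisfying (b) are linearly independent. So for every chain outside $S$ the convex hull of the vectors $u(\tau)$ avoids $0$.

Send the barycenter of a face $A$ to $0$ if $A\in S$, and to $u(\tau(A))$ otherwise. Extend affinely over the barycentric subdivision. The resulting map $\varphi$ vanishes exactly on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vkf}]
By Theorem~\ref{thm:main}, the map $(\Phi_f,\varphi):M^{*p}_\Delta\to W^{d+2}$ has a zero. The smallest face containing it belongs both to $M^{*p}_\Delta$ and to $S$, and its parts form a Tverberg $p$-tuple. Renumbering the parts, we get $\sigma_i\in K_i$ for all $i$.
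\end{proof}

\subsection{Example: nested color classes}\label{sec:nested}

A family $\mathcal L$ of subsets of $[m]$ is \emph{laminar} if any two of its members are disjoint or nested. Call a set $\sigma$ \emph{$\mathcal L$-rainbow} if
\[
|\sigma\cap L|\leq\Bigl\lceil\frac{|L|}{p-1}\Bigr\rceil\qquad\text{for every } L\in\mathcal L .
\]

\begin{cor}\label{cor:nested}
Let $\mathcal L$ be a laminar family on $[m]$, and let $f:\Delta_{m-1}\to\R^d$ be continuous.
\begin{enumerate}
\item If $m=(p-1)(d+1)+1$, then $f$ has a Tverberg $p$-tuple of $\mathcal L$-rainbow faces.
\item Let $m=(p-1)(d+2)+1$, and write $(p-1)d=p\kappa+\nu$ with $0\leq\nu<p$. Then there is such a tuple in which $\nu$ faces have dimension at most $\kappa+1$ and the others have dimension at most $\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
The $\mathcal L$-rainbow sets form a laminar matroid $M$, and laminar matroids are gammoids (see \cite{fo}). Order $[m]$ so that every $L\in\mathcal L$ is an interval, and deal the elements cyclically into $p-1$ sets. These sets are $\mathcal L$-rainbow. By Proposition~\ref{prop:gammoid} below, $M$ is $p$-split, and (1) follows from Theorem~\ref{thm:tverberg}.

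For (2), let $K_i$ consist of all sets of size at most $\kappa+2$ for $i\leq\nu$, and of size at most $\kappa+1$ for $i>\nu$. Disjoint non-faces would need
\[
\nu(\kappa+3)+(p-\nu)(\kappa+2)=m+1
\]
vertices. So Theorem~\ref{thm:vkf} applies.
\end{proof}

For empty $\mathcal L$, part (2) is the prime case of the balanced Van Kampen--Flores theorem of \cite{jvz}.

\subsection{Comparison with earlier results}\label{sec:comparison}

One may try to deduce these statements from \cite{bmz} by finding a coloring whose rainbow sets are all independent. Such reductions are studied in \cite{bsy}, where it is shown that for gammoids they can force the size of the classes to nearly double. Here is a small instance in which no reduction exists.

\medskip
Let $p=5$ and $d=2$. Take thirteen points in the plane: three red, three green, two blue, four yellow and one uncolored. Let $\mathcal L$ consist of the four colors and the union of the first three. Corollary~\ref{cor:nested} gives a Tverberg partition into five rainbow parts, none of which contains a red, a green and a blue point together.

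Suppose that a new coloring, with classes of size at most four, enforced these conditions. Points of one old color would have to share a new class. Any two of the colors red, green and blue have at least five points together, so these three colors would lie in different classes. A red--green--blue triple would then be rainbow in the new coloring, a contradiction.

\section{Criteria for $p$-split matroids}\label{sec:criteria}

A \emph{gammoid} is a contraction of a transversal matroid. Equivalently, its independent sets are the sets that can be linked to a fixed set of sinks by disjoint paths in a directed graph; see \cite{oxley}.

\begin{prop}\label{prop:gammoid}
A gammoid whose ground set is a union of $p-1$ independent sets is $p$-split.
\end{prop}

\begin{proof}
Let $E$ be the ground set, and write the gammoid as $M=L/C$, where $L$ is a transversal matroid on $E\sqcup C$. Deleting elements of $C$ if necessary, we may assume that $C$ is independent in $L$. Present $L$ by a bipartite graph between $E\sqcup C$ and a set $J$.

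Take an indeterminate $y_{ej}$ for each edge $ej$, let $F=\F_p(y)$ and $U=F^J$, and put
\[
a_e=\sum_{j\sim e}y_{ej}t_j\qquad(e\in E\sqcup C).
\]
A set of these vectors is independent exactly when it can be matched into $J$. So the vectors represent $L$, and the images of $a_e$, $e\in E$, in $U/\langle a_c:c\in C\rangle$ represent $M$.

Partition $E$ into sets $I_1,\dots,I_{p-1}$ that are independent in $M$. Each $I_i\cup C$ has a matching into $J$. Let $\mu_{ej}$ be the number of these $p-1$ matchings that use the edge $ej$, and let $\alpha_j=\sum_e\mu_{ej}\leq p-1$. Consider
\[
g=\prod_{e\in E}a_e\cdot\prod_{c\in C}a_c^{p-1}
\]
as a polynomial in $y$ and $t$. The coefficient of $y^\mu t^\alpha$ in $g$ is
\[
\prod_{c\in C}\frac{(p-1)!}{\prod_j\mu_{cj}!}\not\equiv0\pmod p .
\]
Hence $g\neq0$ in $T(U)$.

If $\prod_{e\in E}a_e$ belonged to the ideal $(a_c:c\in C)$ of $T(U)$, then $g$ would vanish, because $a_c^p=0$. So this product is non-zero in $T(U/\langle a_c:c\in C\rangle)$.
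\end{proof}

\begin{thm}\label{thm:gammoid}
Let $M$ be a gammoid on $N=(p-1)(d+1)$ elements, and let $M*\{0\}$ be the cone over $M$. The following are equivalent.
\begin{enumerate}
\item The ground set is a union of $p-1$ independent sets.
\item $M$ is $p$-split.
\item Every continuous map $M*\{0\}\to\R^d$ has a Tverberg $p$-tuple.
\item Every affine map $M*\{0\}\to\R^d$ has a Tverberg $p$-tuple.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ hold for all matroids.
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Proposition~\ref{prop:gammoid}. The implication $(2)\Rightarrow(3)$ is Theorem~\ref{thm:tverberg}, applied to the cone, and $(3)\Rightarrow(4)$ is trivial.

Assume (4), and use Sierksma's configuration. Divide the ground set into $d+1$ blocks of size $p-1$. Send the blocks to the vertices of a $d$-simplex, and send $0$ to its barycenter. Let $y$ be a common point of a Tverberg $p$-tuple, and choose a block $c$ for which the barycentric coordinate $y_c$ is positive.

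Each of the $p$ faces must contain $0$ or an element of block $c$. So one face contains $0$ and no element of that block. In this face $0$ has positive weight, and hence all barycentric coordinates of $y$ are positive. Each of the other $p-1$ faces then contains one element of every block, and these faces partition the ground set.
\end{proof}

\begin{cor}
Let $M$ be a gammoid of rank $d+1$ with $b$ disjoint bases, and let $p\leq b+1$ be a prime. For every continuous map $f:M\to\R^d$ there are $p-1$ disjoint bases whose images have a common point.
\end{cor}

\begin{proof}
The restriction of $M$ to the union of $p-1$ disjoint bases is a gammoid. Apply Proposition~\ref{prop:gammoid} and Theorem~\ref{thm:tverberg}(2). The resulting $p-1$ independent sets contain $(p-1)(d+1)$ elements in total, so all of them are bases.
\end{proof}

By the prime number theorem one can take $p-1=(1-o(1))b$, independently of $d$.

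\begin{rem}
For general matroids (1) does not imply (4), so some hypothesis beyond the covering condition is needed. Let $p=3$, $d=2$, and let $M$ be the graphic matroid of the complete graph on four vertices, whose edge set is a union of two spanning trees. In Sierksma's configuration take the three pairs of opposite edges as blocks. Of any two complementary transversals one is a triangle, so there is no Tverberg triple. This obstruction is familiar from matroid intersection \cite{dm}.
\end{rem}

Our last criterion shows that the theorems reach beyond gammoids. We use standard facts about root systems from \cite{bourbaki}.

\begin{prop}
Let $\Phi$ be an irreducible reduced root system with Coxeter number $h$, and suppose that $p=h+1$ is a prime. Then the matroid of linearly independent subsets of $\Phi$ is $p$-split.
\end{prop}

\begin{proof}
Let $R$ be the rank, $Q$ the root lattice and $G$ the Weyl group. Represent the roots in $U=Q\otimes\F_p$. Roots that are independent in $U$ are independent over $\mathbb Q$. The product $\prod_{\alpha\in\Phi}\alpha$ has degree $hR=(p-1)R$. Its coefficient at $(t_1\cdots t_R)^{p-1}$ therefore equals
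\[
(-1)^R\sum_{\xi\in\mathrm{Hom}(Q,\F_p)}\ \prod_{\alpha\in\Phi}\alpha(\xi).
\]
The summand is $G$-invariant, and $p\nmid|G|$ because all degrees of $G$ are at most $h$. It suffices to show that the elements $\xi$ on which no root vanishes form a single $G$-orbit.

Such elements exist. Indeed, let $\rho^\vee$ be the coweight that takes the value $1$ on each simple root. Its values on the positive roots lie between $1$ and $h-1$.

The index of the coroot lattice $Q^\vee$ in the coweight lattice divides $|G|$, so it is prime to $p$. Hence every $\xi$ has a representative in $Q^\vee$. If no root vanishes on $\xi$, the group $G\ltimes pQ^\vee$ moves this representative into the interior of the fundamental alcove. There all simple roots take values at least $1$, and the highest root, whose height is $h-1$, takes a value at most $h$. So the representative is $\rho^\vee+\varpi$, where $\varpi$ is zero or a minuscule fundamental coweight. These points are pairwise incongruent modulo $Q^\vee$, and so at most one of them lies in $Q^\vee$.
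\end{proof}

The hypothesis holds for all five exceptional root systems. For instance, label all but one of $241$ points in $\R^7$ by the $240$ roots of $E_8$. Then there is a Tverberg partition into $31$ parts, each of which carries a linearly independent set of roots.

\appendix
\section{Degrees of equivariant maps}

The following lemma is standard; compare \cite{vz}. We include the proof because our cycles need not be fundamental classes of pseudomanifolds.

\begin{lemma}\label{lem:degree}
Let $N=(p-1)k\geq2$, and let $z$ be an invariant cycle in $X_N$ with coefficients in a field $F$ of characteristic $p$. Any two equivariant maps $\phi,\phi':Y(z)\to S(W^k)$ satisfy $\phi_*z=\phi'_*z$ in $H_{N-1}(S(W^k);F)$.
\end{lemma}

\begin{proof}
The action on $Y(z)$ is free, and the sphere $S(W^k)\cong S^{N-1}$ is $(N-2)$-connected. So $\phi$ and $\phi'$ are equivariantly homotopic on the $(N-2)$-skeleton. By homotopy extension we may assume that they agree there.

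On each facet $x$ the two maps then glue to a self-map of $S^{N-1}$, of some degree $\delta(x)$. The class $\phi_*z-\phi'_*z$ is $\sum_xz(x)\delta(x)$ times the fundamental class.

For odd $p$ the action preserves the orientation of the sphere, and for $p=2$ signs play no role in $F$. So $z(x)\delta(x)$ is constant on each orbit of facets. Every orbit has $p$ elements, and the sum vanishes.
\end{proof}

\end{document}
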